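\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the Maxwell--Ohm dichotomy]{A Short Proof of the Critical Sobolev Dichotomy for Maxwell--Ohm Evolution with Prescribed Velocity}
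\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng Yu recently showed that solutions of the Maxwell--Ohm system on
$\T^d$, $d=2,3$, converge strongly when the prescribed velocities converge
weakly and are spectrally tight. This covers weak convergence in
$L^2_tH^s_x$ for $s>d/2$. He also showed that stability fails at $s=d/2$,
where the Lorentz force can concentrate on a light ray. We give short,
self-contained proofs of both theorems.

The main simplification is at the endpoint, where one construction serves
both dimensions. The velocity is built from a convex combination of dilates
of a single vector field. The electromagnetic field is approximated by a
thin pulse with an explicit, compactly supported vector potential, and one
application of Gronwall's lemma controls the error. No carrier wave and no
spectral decomposition of the Maxwell operator are needed.
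\end{abstract}

\subjclass[2020]{Primary 35Q61; Secondary 35B35, 35L45}
\keywords{Maxwell--Ohm evolution, weak-to-strong stability, critical Sobolev
space, short pulse, Lorentz-force defect}
\maketitle

\section{Introduction and main results}\label{sec:intro}

In a moving conductor, Ohm's law contains the product of the velocity and the
magnetic field, and the Lorentz force is the product of the current and the
magnetic field. Maxwell's equations do not smooth their data, so energy
bounds alone do not allow one to pass to weak limits in these products. This
is a basic difficulty for the Navier--Stokes--Maxwell system; see
\cite{Masmoudi2010,GermainIbrahimMasmoudi2014,ArsenioGallagher2020} for
existence results under assumptions beyond finite energy.

Yu \cite{Yu2026} studied the question for a prescribed velocity in
$L^2_tH^s_x$. He proved that both products pass to the limit when $s>d/2$,
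and that the Lorentz force can have a nonzero defect when $s=d/2$. The purpose
of this paper is to give a simpler proof of this dichotomy.

Fix $T,\eps,\sigma>0$ and let $\T^d=(\R/2\pi\mathbb Z)^d$, $d=2,3$. The
system is
\begin{equation}\label{eq:system}
 \eps\partial_tE-\curl B=-j,
 \qquad
 \partial_tB+\curl E=0,
 \qquad
 j=\sigma(E+v\times B)
\end{equation}
on $(0,T)\times\T^d$, with $v$ given. All fields take values in $\R^3$. For
$d=2$ we set $\partial_3=0$ and require
\[
 E=(E_1,E_2,0),\qquad v=(v_1,v_2,0),\qquad B=(0,0,b).
\]
This is the planar model of \cite{Yu2026}, where the force $j\times B$ is
written $bRj$ with $R(z_1,z_2)=(z_2,-z_1)$.

Let $\Hh_d$ be the Hilbert space of square-integrable states $X=(E,B)$, with
$\norm{X}_{\Hh_d}^2=\eps\norm{E}_2^2+\norm{B}_2^2$. For
$v\in L^2_tL^\infty_x$, an \emph{energy solution} is a distributional
solution $X\in C([0,T];\Hh_d)$ of \eqref{eq:system}, or equivalently a mild
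solution; see Lemma~\ref{lem:energy}. We write $P_M$ for the projection onto
the spatial frequencies $|k|\le M$. The next two statements are Theorems 1.1
and 1.2 of \cite{Yu2026}.

\begin{theorem}[Stability under spectral tightness]\label{thm:stability}
Let $v_n$ be bounded in $L^2_tL^\infty_x$ and let $v\in L^2_tL^\infty_x$.
Assume that
\begin{equation}\label{eq:tail}
 \sup_n\norm{(I-P_M)v_n}_{L^2_tL^\infty_x}
 +\norm{(I-P_M)v}_{L^2_tL^\infty_x}\longrightarrow0
 \qquad(M\to\infty)
\end{equation}
and that
\begin{equation}\label{eq:modes}
 \widehat v_n(k)\weak\widehat v(k)\quad\text{in }L^2(0,T)
 \qquad\text{for each }k\in\mathbb Z^d.
\end{equation}
If $X_n$ and $X$ are energy solutions with velocities $v_n$ and $v$, and if
$X_n(0)\to X(0)$ in $\Hh_d$, then
\[
 X_n\to X\ \text{ in }C([0,T];\Hh_d),
 \qquad
 j_n\weak j\ \text{ in }L^2_{t,x},
\]
and $j_n\times B_n\to j\times B$ in distributions. The assumptions on the
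velocities are satisfied whenever $v_n\weak v$ in $L^2(0,T;H^s(\T^d))$ with
$s>d/2$.
\end{theorem}

\begin{theorem}[Instability and Lorentz defect at $s=d/2$]\label{thm:endpoint}
Let $d\in\{2,3\}$, $\eps=1$, $x_0\in\T^d$ and $x_c(t)=x_0+te_1$. There exist
smooth divergence-free velocities $v_n$ and corresponding real energy
solutions $X_n=(E_n,B_n)$, with $\diver B_n=0$ and with $j_n$ bounded in
$L^2_{t,x}$, such that
\begin{gather*}
 v_n\to0\ \text{ in }L^2(0,T;H^{d/2}(\T^d)),\\
 \norm{X_n(0)}_{\Hh_d}\to0,
 \qquad
 \liminf_{n\to\infty}\norm{X_n(T)}_{\Hh_d}>0,
\end{gather*}
and, in the sense of Radon measures on $[0,T]\times\T^d$,
\begin{equation}\label{eq:defect}
 j_n\times B_n\weakstar-\frac{t}{2T^2}\,e_1\dd t\,\delta_{x=x_c(t)}.
\end{equation}
Each $v_n$ depends genuinely on all $d$ variables: there is no spatial
direction along which it is translation invariant.
\end{theorem}

Zero velocity and zero data give the zero solution, so the last assertion of
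Theorem~\ref{thm:stability} cannot be extended to any $s\le d/2$. The choice
$\eps=1$ is a normalization, reached by replacing $(t,E,v,\sigma)$ with
$(t/\sqrt\eps,\sqrt\eps E,\sqrt\eps v,\sigma/\sqrt\eps)$. Our proof gives
slightly more than is stated. The velocities tend to zero in
$C([0,T];H^{d/2})$, and the time profile of the defect can be varied
(Remark~\ref{rem:profile}).

The mechanism of the instability is Yu's. A wave travelling along $x_c(t)$
through a velocity $a(t)e_1$ has an amplitude $q$ governed by
\begin{equation}\label{eq:transport}
 2q'=\sigma(a-1)q,
\end{equation}
and a velocity can be large near a moving point while remaining small in
$H^{d/2}$. We also take from \cite{Yu2026} the choice of an affine amplitude
and the order of choices, in which the velocity is fixed before the wave. In
that paper the mechanism is implemented twice, with a logarithmic core for
$d=2$ and a lattice Fourier sum for $d=3$. In each case an oscillating packet
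is evolved mode by mode for an auxiliary, spatially constant velocity. This
requires diagonalizing the Maxwell symbol, decoupling its three branches,
summing the modes, and then correcting for the true velocity.

We replace these steps by the single identity \eqref{eq:residual}. The wave is
a pulse of width $\eta$ and thickness $\eta^3$, derived from a compactly
supported divergence-free potential. Faraday's law and $\diver B=0$ then hold
exactly, and \eqref{eq:transport} leaves an error of size $\eta$ in
Amp\`ere's law for the true velocity. The core needs no quantitative estimate,
because we choose it after $a$. It is supplied by Mazur's lemma.

The individual tools are classical. Localized profiles replace wave trains in
the short-pulse geometric optics of Alterman and Rauch
\cite{AltermanRauch2002}. Vector potentials are a standard way to construct
electromagnetic beams \cite{Davis1979}, and the passage from approximate to
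exact solutions by an energy estimate is the one used for Gaussian beams
\cite{Ralston1982}. Our core lemma is a divergence-free form of the fact that
points have zero $H^{d/2}$ capacity \cite{AdamsHedberg1996}, and taking convex
combinations is a common device in capacity theory.

For Theorem~\ref{thm:stability} we use the idea of Ball, Marsden and Slemrod
\cite[Theorem~3.6 and Lemma~3.7]{BallMarsdenSlemrod1982}, which is to let the
difference of the coefficients act only on the limiting solution. Yu applies
this idea in one dimension \cite{Yu1D2026} to auxiliary solutions with
truncated velocities. Our argument is a shortened version of that one: we
truncate only a source term, and we read the limit of the currents from
Amp\`ere's law. It replaces the Dyson expansion and the compactness argument
of \cite{Yu2026}.

Section~\ref{sec:stability} contains the one linear estimate that we need and
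the proof of Theorem~\ref{thm:stability}. Section~\ref{sec:endpoint} proves
Theorem~\ref{thm:endpoint}. No result of \cite{Yu2026,Yu1D2026} is used in the
proofs.

\section{Weak-to-strong stability}\label{sec:stability}

Write \eqref{eq:system} as $\partial_tX=\cM X+K_vX$, where
\[
 \cM X=(\eps^{-1}\curl B,-\curl E),
 \qquad
 K_vX=-\sigma\eps^{-1}(E+v\times B,0).
\]
On each Fourier mode, $\cM$ is a matrix that is skew-adjoint for the energy
inner product. Hence $U(t)=e^{t\cM}$ is a strongly continuous group of
isometries of $\Hh_d$. The operator $K_v(t)$ has norm at most
$C_0(1+\norm{v(t)}_\infty)$, with $C_0=C_0(\eps,\sigma)$.

\begin{lemma}[Energy solutions with a source]\label{lem:energy}
Let $v\in L^2_tL^\infty_x$, $f\in L^1(0,T;\Hh_d)$ and $X_0\in\Hh_d$. The
problem
\begin{equation}\label{eq:forced}
 \partial_tX=\cM X+K_vX+f,\qquad X(0)=X_0,
\end{equation}
has exactly one distributional solution in $C([0,T];\Hh_d)$, and
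\begin{equation}\label{eq:gronwall}
 \norm{X}_{C_t\Hh_d}
 \le e^{C_0(T+\norm{v}_{L^1_tL^\infty_x})}
 \left(\norm{X_0}_{\Hh_d}
 +\sup_{t\le T}\Bigl\lVert\int_0^tU(-\tau)f(\tau)\dd\tau\Bigr\rVert_{\Hh_d}
 \right).
\end{equation}
\end{lemma}

\begin{proof}
If $X\in C_t\Hh_d$, then $K_vX+f\in L^1_t\Hh_d$. Variation of constants in
each Fourier mode shows that \eqref{eq:forced} is equivalent to its mild form
\[
 U(-t)X(t)=X_0+\int_0^tU(-\tau)f(\tau)\dd\tau
 +\int_0^tU(-\tau)K_v(\tau)X(\tau)\dd\tau .
\]
Since $U$ is isometric and the norm of $K_v$ is integrable in time, Picard
iteration gives a solution. Gronwall's lemma gives \eqref{eq:gronwall}, and
with it uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The difference $X_n-X$ solves \eqref{eq:forced} with velocity $v_n$, datum
$X_n(0)-X(0)$ and source $-\sigma\eps^{-1}((v_n-v)\times B,0)$. By
\eqref{eq:gronwall}, the fields converge as soon as $\cI(v_n-v)\to0$ in
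$C_t\Hh_d$, where
\[
 \cI z(t)=\int_0^tU(-\tau)\bigl(z(\tau)\times B(\tau),0\bigr)\dd\tau .
\]
The linear map $\cI$ does not depend on $n$ and is bounded from
$L^2_tL^\infty_x$ to $C_t\Hh_d$. By \eqref{eq:tail}, it therefore suffices to
show that $\cI P_M(v_n-v)\to0$ for each fixed $M$.

Expand $P_M(v_n-v)$ in a real trigonometric basis. By \eqref{eq:modes},
$\cI P_M(v_n-v)$ is then a finite sum of terms
\[
 \int_0^tc_n(\tau)h(\tau)\dd\tau,
 \qquad c_n\weak0\ \text{ in }L^2(0,T),
 \qquad h\in C([0,T];\Hh_d),
\]
with $h$ independent of $n$. The primitives $\int_0^tc_n$ tend to zero
pointwise and are uniformly $\frac12$-H\"older, so they tend to zero
uniformly. Hence the displayed integral tends to zero uniformly in $t$ if $h$
is replaced by a step function. The same holds for $h$ itself by uniform
approximation, since $c_n$ is bounded in $L^1(0,T)$. Thus $X_n\to X$ in
$C_t\Hh_d$.

By Ohm's law, $j_n$ is bounded in $L^2_{t,x}$. By Amp\`ere's law,
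$j_n=\curl B_n-\eps\partial_tE_n$ converges to $j$ in distributions. So
$j_n\weak j$ in $L^2_{t,x}$. As $B_n\to B$ strongly in $L^2_{t,x}$, the
products $j_n\times B_n$ converge to $j\times B$ in distributions.

Finally, let $v_n\weak v$ in $L^2_tH^s_x$ with $s>d/2$. Then \eqref{eq:modes}
holds and $v_n$ is bounded in $L^2_tH^s_x$. The remaining assumptions follow
from the bounds $\norm{z}_\infty\le C\norm{z}_{H^s}$ and
$\norm{(I-P_M)z}_\infty\le CM^{d/2-s}\norm{z}_{H^s}$, which are the
Cauchy--Schwarz inequality for the Fourier series of $z$.
\end{proof}

\section{The critical endpoint \texorpdfstring{$s=d/2$}{s=d/2} in 2D and 3D}
\label{sec:endpoint}

From now on $\eps=1$. Let $D$ be the open unit ball of $\R^d$. A function
supported in $D\subset[-\pi,\pi]^d$ is regarded as a function on $\T^d$ by
periodic extension. We write $x=(x_1,x')$ and $\Delta'=\Delta-\partial_1^2$.

\subsection{A flat divergence-free core}

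We use Mazur's lemma \cite[Corollary~3.8]{Brezis2011}: the weak limit of a
sequence in a Banach space is a norm limit of finite convex combinations of
its terms.

\begin{lemma}[Critical core]\label{lem:core}
For every $\delta>0$ there is a smooth divergence-free field $W$ on $\T^d$,
planar if $d=2$, such that $\supp W\subset D$, $W=e_1$ near the origin, and
$\norm{W}_{H^{d/2}}\le\delta$.
\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(D)$ equal to $x_2$ near the origin. On $\R^d$ put
$V=(\partial_2\theta,-\partial_1\theta,0)$ and $V_m(x)=V(mx)$ for
$m=1,2,\dots$. Each $V_m$ has all the required properties except the norm
bound, and so does each finite convex combination of the $V_m$. By scaling,
$\norm{V_m}_2\le Cm^{-d/2}$ and $\norm{V_m}_{H^d}\le Cm^{d/2}$. The
Cauchy--Schwarz inequality for Fourier series gives
\[
 \norm{V_m}_{H^{d/2}}^2\le\norm{V_m}_2\norm{V_m}_{H^d}\le C.
\]
So $V_m$ is bounded in $H^{d/2}$ and tends to zero in $L^2$. It follows that
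$V_m\weak0$ in $H^{d/2}$, and Mazur's lemma provides $W$.
\end{proof}

\subsection{The amplified pulse}

In this subsection, $O(\eta^m)$ denotes a field whose $L^2(\T^d)$ norm is at
most $C\eta^m$ for all $t\in[0,T]$. The constant may depend on $T$, $\sigma$,
$q$ and $\norm{v}_{L^\infty_{t,x}}$, but not on $\eta$.

\begin{proposition}[Thin pulse]\label{prop:pulse}
Let $a,q\in C^\infty([0,T];\R)$ satisfy \eqref{eq:transport}, and let
$0<\rho\le1$. Let $v$ be a smooth velocity with $v(t,x)=a(t)e_1$ for
$|x-x_c(t)|<\rho$. For each $\eta\in(0,\rho)$ there are a smooth real function
$g$ with
\begin{equation}\label{eq:g}
 \norm{g(t)}_2=1,
 \qquad
 \supp g(t)\subset\{|x-x_c(t)|\le\eta\}
 \qquad(0\le t\le T),
\end{equation}
and a real energy solution with velocity $v$ and $\diver B=0$, such that
\begin{equation}\label{eq:pulse}
 E=qg\,e_2+O(\eta),
 \qquad
 B=qg\,e_3+O(\eta),
 \qquad
 j=-2q'g\,e_2+O(\eta).
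\end{equation}
\end{proposition}

\begin{proof}
Fix a real $\chi\in C_c^\infty(D)$ with $\norm{\partial_1^2\chi}_2=1$. Let
$y\in[-\pi,\pi]^d$ represent $x-x_c(t)$, and set
\[
 \psi(t,x)=\eta^{5-d/2}\chi\Bigl(\frac{y_1}{\eta^3},\frac{y'}{\eta}\Bigr),
 \qquad
 F=(-\partial_2\psi,\partial_1\psi,0),
 \qquad
 g=\partial_1^2\psi.
\]
These functions are supported in $|y|\le\eta$, where $v=ae_1$. Moreover
$\diver F=0$ and $\partial_tF=-\partial_1F$. For a multi-index
$\alpha=(\alpha_1,\alpha')$, a change of variables gives
\[
 \norm{\partial^\alpha\psi(t)}_2
 =\eta^{6-3\alpha_1-|\alpha'|}\norm{\partial^\alpha\chi}_2 .
\]
This proves \eqref{eq:g}. It also shows that
\begin{equation}\label{eq:small}
 F=O(\eta^3),\qquad \nabla F_1=O(\eta^2),\qquad \Delta'F=O(\eta).
\end{equation}
Since
$\curl F=(-\partial_1\partial_3\psi,-\partial_2\partial_3\psi,
\partial_1^2\psi+\partial_2^2\psi)$, it gives in addition
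\begin{equation}\label{eq:leading}
 \partial_1F=g\,e_2+O(\eta^2),\qquad \curl F=g\,e_3+O(\eta^2).
\end{equation}

Take $qF$ as a vector potential, that is, define
\[
 \widetilde E=-\partial_t(qF)=q\,\partial_1F-q'F,
 \qquad
 \widetilde B=\curl(qF).
\]
Then $\partial_t\widetilde B+\curl\widetilde E=0$ and $\diver\widetilde B=0$.
For $d=2$, the pair $\widetilde X=(\widetilde E,\widetilde B)$ has the planar
polarization. From $\curl\curl F=-\Delta F$ and
$e_1\times\curl F=\nabla F_1-\partial_1F$ we obtain
\begin{align*}
 \partial_t\widetilde E-\curl\widetilde B
 &=2q'\,\partial_1F-q''F+q\,\Delta'F,\\
 \sigma(\widetilde E+v\times\widetilde B)
 &=\sigma(1-a)q\,\partial_1F-\sigma q'F+\sigma aq\,\nabla F_1 .
\end{align*}
The error $r$ in Amp\`ere's law is the sum of these two lines. The terms in
$\partial_1F$ cancel by \eqref{eq:transport}, so by \eqref{eq:small}
\begin{equation}\label{eq:residual}
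 r=q\,\Delta'F-(q''+\sigma q')F+\sigma aq\,\nabla F_1=O(\eta).
\end{equation}

Let $X=(E,B)$ be the energy solution with velocity $v$ and
$X(0)=\widetilde X(0)$. Faraday's law keeps $\diver B=0$. The difference
$\widetilde X-X$ solves \eqref{eq:forced} with zero datum and source $(r,0)$,
so $\widetilde X-X=O(\eta)$ by \eqref{eq:gronwall}. Together with
\eqref{eq:small} and \eqref{eq:leading}, this gives the expansions of $E$ and
$B$ in \eqref{eq:pulse}. Finally, $v$ is bounded and equals $ae_1$ on the
support of $g$, and $e_1\times e_3=-e_2$. Therefore
\[
 j=\sigma(E+v\times B)=\sigma(1-a)qg\,e_2+O(\eta)=-2q'g\,e_2+O(\eta).
 \qedhere
\]
\end{proof}

\subsection{The defect on the ray}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Put
\[
 q(t)=\frac{t}{2T},
 \qquad
 q_n=q+\frac1n,
 \qquad
 a_n=1+\frac{2q'}{\sigma q_n}.
\]
The functions $a_n$ and $q_n$ are smooth on $[0,T]$ and satisfy
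\eqref{eq:transport}. Let $W_n$ be given by Lemma~\ref{lem:core} with
$\delta=(n\norm{a_n}_\infty)^{-1}$, and define
\[
 v_n(t,x)=a_n(t)\,W_n(x-x_c(t)).
\]
This velocity is smooth and divergence-free, and
$\sup_t\norm{v_n(t)}_{H^{d/2}}\le1/n$. For every unit vector $\nu\in\R^d$ we
have $W_n(2\nu)=0$, while $W_n(0)=e_1$ and $a_n(0)\ge1$. Hence $v_n$ is not
translation invariant in any direction.

For each fixed $n$, Proposition~\ref{prop:pulse} applies to $a_n$, $q_n$ and
$v_n$. Choose $\eta=\eta_n\le1/n$ so small that the three errors in
\eqref{eq:pulse} have norm at most $1/n$. Call the resulting solution $X_n$
and its profile $g_n$. Since $q_n-q=1/n$ and $q_n'=q'$,
\begin{equation}\label{eq:final}
 E_n-qg_ne_2,\qquad B_n-qg_ne_3,\qquad j_n+2q'g_ne_2
\end{equation}
all tend to zero in $C([0,T];L^2)$. Therefore, uniformly in $t$,
\[
 \norm{X_n(t)}_{\Hh_d}\longrightarrow\sqrt2\,q(t)=\frac{t}{\sqrt2\,T},
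 \qquad
 \norm{j_n(t)}_2\longrightarrow2|q'(t)|=\frac1T .
\]
This proves the assertions on the initial states, the terminal states and the
currents.

By \eqref{eq:final} and the Cauchy--Schwarz inequality,
$j_n\times B_n+2qq'g_n^2e_1\to0$ in $L^1_{t,x}$. By \eqref{eq:g}, $g_n(t)^2$
is a probability density supported within distance $1/n$ of $x_c(t)$. A
continuous field $\Phi$ on $[0,T]\times\T^d$ is uniformly continuous, so
\[
 \int_0^T\!\!\int_{\T^d}(j_n\times B_n)\cdot\Phi\dd x\dd t
 \longrightarrow
 -\int_0^T2q(t)q'(t)\,e_1\cdot\Phi(t,x_c(t))\dd t .
\]
As $2qq'=t/(2T^2)$, this is \eqref{eq:defect}.
\end{proof}

\begin{remark}[Other profiles]\label{rem:profile}
The same proof works for any smooth $q\ge0$ on $[0,T]$ with $q(0)=0$. The
velocities and the initial states still tend to zero, the energy
$\norm{X_n(t)}_{\Hh_d}^2$ tends to $2q(t)^2$, and the defect is
$-(q^2)'(t)\,e_1\dd t\,\delta_{x=x_c(t)}$. In particular, if $q\not\equiv0$
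and $q(T)=0$, a nonzero defect appears although the fields tend to zero at
both ends of the time interval.
\end{remark}

\end{document}
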